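# Costello's renormalisation theorem by a single rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costello proved that heat-kernel regularised field theories on a closed manifold have unique local counterterms, and that local actions are in bijection with systems of effective actions. The difficult step is an asymptotic expansion of Feynman weights. We derive it from two short calculus lemmas, by rescaling the longest edge to length one and inducting on the number of edges. The proof covers all bundles, local interactions, renormalisation schemes and families allowed by Costello. It also shows that the weights expand in the functions $\varepsilon^{j/2}\log^p\varepsilon$ alone.

## 1. Introduction

The main result of [C1] has three parts: an asymptotic expansion (Theorem A), local counterterms (Theorem B), and the resulting bijection (Theorem C). We prove all three. The later applications in [C1], to the master equation and Chern–Simons theory, are not treated here.

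**Previous proofs.** Nearly all the work lies in Theorem A. Costello's proof ([C1, Appendix], [C2, Appendix 1]) has four steps:

1. Cover the cube of Schwinger parameters by regions defined by inequalities $t_i^R<t_j$.
2. Truncate the heat kernels, and expand short subgraphs using Wick's lemma and graph polynomials.
3. Balance the errors against the singularities of the other edges by taking $R$ large.
4. Induct on quotient graphs and reassemble the regions.

Albert [A] supplies omitted details and extends the method to a class of manifolds with boundary. He also adds a step to repair the replacement of geodesic distance by coordinate distance. Hamilton's BPHZ construction [Ha] takes Theorem A as an input.

Related results use other methods. Dang and Zhang [DZ] treat zeta-regularised scalar amplitudes by Hepp sectors and blow-ups. Wang and Yan [WY] treat holomorphic theories by wonderful compactifications. Kopper and Müller [KM] renormalise $\phi^4_4$ on manifolds by flow equations.

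**What is new.** Lemmas 1 and 2 below replace all four steps. The key is a class of integrands that is stable under rescaling, *including at scale zero*, and under freezing an edge at length one. The induction then needs no Gaussian integrals, graph polynomials, subgraphs, spanning trees or compactifications. Locality follows by differentiating the same rescaling at scale zero.

The conclusion is also sharper. Costello's algebra of transcendental integrals can be replaced by $\mathbb C[\varepsilon^{\pm1/2},\log\varepsilon]$, and the expansion holds jointly in $\varepsilon/T$ and $T$.

**Borrowed ideas.** Singling out an extreme scale goes back to Hepp [He] and Polchinski [P]; unrolled, our induction visits Hepp's sectors. Power–logarithm expansions are classical in flat space; see for example [KT]. Lemma 1 is an elementary case of the singular asymptotics lemma [BS]. Lemma 3 is the description of the heat kernel used in [M, Ch. 7]. Both lemmas are proved here. The algebraic induction in §5 is Costello's.

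Apart from textbook analysis and the formal Feynman expansion, our only input is the usual short-time expansion of a single heat kernel.

## 2. Statement

Let $M$ be a closed $n$-manifold and $E$ a super vector bundle with a nondegenerate density-valued pairing. Put $\mathcal E=C^\infty(M,E)$ and $\mathcal E^{\otimes k}=C^\infty(M^k,E^{\boxtimes k})$. Let $H$ be a generalised Laplacian on $E$, with heat kernel $K_t\in\mathcal E^{\otimes2}$. Let $D$ be a differential operator such that
$$P(\varepsilon,T)=\int_\varepsilon^T(D\otimes1)K_t\,dt$$
is even and symmetric. In [C1], $D=Q^{GF}$ and $H=[Q,Q^{GF}]$.

A *functional of degree $k$* is a continuous linear form on $\mathcal E^{\otimes k}$. Limits of functionals are pointwise. A functional is *local* if it is a finite sum of terms
$$\alpha\mapsto\int c(y)\,(\partial^\beta\alpha)(y,\dots,y)\,dy,$$
where $c$ is smooth and compactly supported in a chart, and $\partial^\beta\alpha$ is a derivative of a component of $\alpha$.

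An *action* is an even series $S=\sum\hbar^iS_{i,k}$, with $S_{i,k}$ graded symmetric of degree $k$ and $S_{0,k}=0$ for $k<3$. It is local if its components are. For a smooth kernel $P$, let $\partial_P$ be contraction with $P$, and put
$$\Gamma(P,S)=\hbar\log\big(e^{\hbar\partial_P}e^{S/\hbar}\big)=\sum\hbar^i\,\Gamma_{i,k}(P,S).$$
By the Feynman expansion, $\Gamma_{i,k}$ is a finite linear combination of weights of connected graphs with $k$ legs. Each edge carries $P$, each vertex $v$ carries some $S_{i_v,k_v}$, and $i=b_1+\sum i_v$, where $b_1$ is the first Betti number.

**Schemes.** Let $\mathscr A$ be any algebra of functions of $\varepsilon\in(0,1)$ containing $\varepsilon^{\pm1/2}$ and $\log\varepsilon$. A *renormalisation scheme* is a complement $\mathscr A_{<0}$ to the subspace of functions having a limit at $0$. Write $\operatorname{Sing}$ for the projection onto $\mathscr A_{<0}$. Call a function *tempered* if it is $O(\varepsilon^{-N})$ near $0$ for some $N$.

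Costello's algebra is an example. It is spanned by integrals of $(F/G)^{1/2}$ over certain regions in cubes $(\varepsilon,1)^m$, possibly with one further variable set to $\varepsilon$. Here $F,G$ are nonzero polynomials with nonnegative integer coefficients. It contains $\varepsilon^{\pm1/2}$ and $\int_\varepsilon^1dt/t$. Its elements are tempered because $G\ge\varepsilon^{\deg G}$.

**Effective actions.** A *system of effective actions* is a family of actions $S[T]$, $T>0$, with two properties.

- $S[T']=\Gamma(P(T,T'),S[T])$ for all $T,T'$.
- For each $(i,k)$ there is a smooth family of local functionals $\Psi(T)$, lying in a fixed finite-dimensional space, with $S_{i,k}[T]-\Psi(T)\to0$ as $T\to0$.

The definition in [C1] omits "finite-dimensional" and does not specify the topology of the limit. The definition in [C2] asks for a full local asymptotic expansion. The theorem below shows that the latter is equivalent to ours. In §6 we treat arbitrary $\Psi(T)$, and show that some condition is necessary.

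**Theorem.** *Let $S$ be a local action.*

**A.** *For each $(i,k)$ there is an asymptotic expansion*
$$\Gamma_{i,k}(P(\varepsilon,T),S)\sim\sum_{j\ge-N}\sum_{p=0}^{L}\varepsilon^{j/2}\log^p\varepsilon\;\Phi_{jp}(T)\qquad(\varepsilon\to0),$$
*locally uniformly in $T>0$ with all $T$-derivatives. Each $\Phi_{jp}(T)$ has an expansion of the same form as $T\to0$, with local coefficients. For $k>0$, the germs of these coefficients at a point depend only on the germs of $E$, the pairing, $H$, $D$ and $S$ there. Each remainder estimate is uniform in a $C^\infty$-seminorm of the argument $\alpha$.*

*The same holds for the propagator $P(\varepsilon,T)+\eta K_\varepsilon$, with $\eta$ an odd parameter. The $S_{i,k}$ may also be finite combinations of local functionals with tempered coefficients in $\mathscr A$. The expansion then reads $\sum f_\nu(\varepsilon)\Phi_\nu(T)$, with tempered $f_\nu\in\mathscr A$ and with $\Phi_\nu$ as above.*

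**B.** *For each scheme there is a unique series $S^{CT}=\sum_{i\ge1,\,k\ge0}\hbar^iS^{CT}_{i,k}$, with $S^{CT}_{i,k}$ in the algebraic tensor product of $\mathscr A_{<0}$ with the local functionals of degree $k$, such that*
$$\Gamma^R(T,S)=\lim_{\varepsilon\to0}\Gamma\big(P(\varepsilon,T),S-S^{CT}(\varepsilon)\big)$$
*exists. The series is independent of $T$. For $k>0$, the germs of $S^{CT}_{i,k}$ depend only on the germs of the data.*

**C.** *The map $S\mapsto\Gamma^R(\cdot,S)$ is a bijection from local actions to systems of effective actions. Each $\Gamma^R_{i,k}(T,S)$ has a full small-$T$ expansion with local coefficients.*

*All three parts hold for families over $\Omega^*(\Delta^d)$.*

In a family, $H$ is a generalised Laplacian on $E\otimes\Lambda^*\mathbb R^d$ depending smoothly on a point of $\Delta^d$. We work in components and allow smooth parameters throughout, so families need no separate argument. We suppress the point of $\Delta^d$ from the notation.

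## 3. Two calculus lemmas

Let $B$ be a finite product of compact intervals and simplices. A continuous map $f:(0,1]\to C^\infty(B)$ *has an expansion* if there are $N,L$ and $c_{jp}\in C^\infty(B)$ such that, for every $q$,
$$f(\delta)=\sum_{j=-N}^{q}\sum_{p=0}^{L}c_{jp}\,\delta^j\log^p\delta+O(\delta^q)\quad\text{in }C^\infty(B).\tag{1}$$
Formula (1) determines the $c_{jp}$ with $j<q$. It therefore suffices to find such a formula for each large $q$ separately, with $N$ and $L$ fixed.

Smooth functions on $[0,1]\times B$ have expansions, by Taylor's theorem. Having an expansion is preserved by sums, by products, and by differentiation, evaluation and integration in the parameters. It is also preserved by $f\mapsto\int_\delta^1f$: integrate the monomials explicitly, and write $\int_\delta^1=\int_0^1-\int_0^\delta$ for the remainder.

**Lemma 1.** *Suppose $G(\sigma;\rho)$ has an expansion in $\sigma$, with parameters in $[0,1]_\rho\times B$ and bounds $N,L$. For $s\in\mathbb Z$, the integral*
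$$\int_\delta^1\rho^s\,G(\delta/\rho;\rho)\,d\rho$$
*has an expansion in $\delta$, with parameters in $B$ and bounds $\max(N,-s-1)$ and $L+1$.*

*Proof.* Fix a large $q$. Taylor's formula in $\rho$, with integral remainder, gives
$$\rho^sG=\sum_{s\le i<q}\rho^iG_i(\sigma)+\rho^q\widetilde G(\sigma;\rho),$$
where the $G_i$ and $\widetilde G$ have expansions. Expanding $\widetilde G$ to order $q$ gives
$$\rho^sG=\sum_{s\le i<q}\rho^iG_i(\sigma)+\sum_{j\le q,\;p}\rho^qc_{jp}(\rho)\,\sigma^j\log^p\sigma+O\big((\sigma\rho)^q\big).$$
Put $\sigma=\delta/\rho$ and integrate. The error is $O(\delta^q)$. The other terms become
$$\delta^{i+1}\int_\delta^1\sigma^{-i-2}G_i(\sigma)\,d\sigma
\quad\text{and}\quad
\delta^j\int_\delta^1(\log\delta-\log\rho)^p\rho^{q-j}c_{jp}(\rho)\,d\rho .$$
By the preceding remarks these have expansions, with the stated bounds. ∎

Now let $X$ be a Euclidean space and let $\ell_1,\dots,\ell_m:X\to\mathbb R^n$ be arbitrary linear maps. Consider smooth functions $F(r,x,u)$ on $[0,1]^m\times X\times(\mathbb R^n)^m$, depending smoothly on a parameter in $B$.

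Call $F$ **admissible** if $F$ and all its derivatives decrease faster than every power of $|x|+|u|$ on the cone
$$|\ell_ex|\le|u_e|\qquad(e=1,\dots,m),$$
uniformly in $r$ and the parameter. Fix $a\in\mathbb Z^m$ and put
$$f_F(r)=r^a\int_XF\Big(r,x,\frac{\ell_1x}{r_1},\dots,\frac{\ell_mx}{r_m}\Big)dx,
\qquad I[F](\delta)=\int_{[\delta,1]^m}f_F(r)\,dr .$$
The integrand is evaluated on the cone, so these integrals converge with all parameter derivatives. Two operations preserve admissibility.

**Rescaling.** Write $X=Y\oplus Z$ with $Y=\bigcap\ker\ell_e$, and set
$$F^\rho(r,y+z,u)=F(\rho r,\,y+\rho z,\,u).$$
Then $F^\rho$ is admissible, with $\rho$ in the *closed* interval $[0,1]$ as an extra parameter. Indeed, $z\mapsto\rho z$ maps the cone into itself. On the cone we have $|z|\le C|u|$, since $(\ell_e)_e$ is injective on $Z$. So decay in $(y,u)$ gives decay in $z$, and absorbs the powers of $z$ produced by $\partial_\rho$. The substitution $z\mapsto\rho z$ gives
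$$f_F(\rho r)=\rho^{\sum a_e+\dim Z}f_{F^\rho}(r).\tag{2}$$

**Freezing.** Setting $r_m=1$ and $u_m=\ell_mx$ gives a function admissible for $\ell_1,\dots,\ell_{m-1}$, because the last cone inequality then holds automatically.

**Lemma 2.** *If $F$ is admissible, then $I[F]$ has an expansion, with $L=m$ and with $N$ depending only on $a$ and the $\ell_e$.*

*Proof.* Induct on $m$, for all $B$ at once. For $m=0$ the integral does not depend on $\delta$.

For $m>0$, split the cube into $m$ pieces according to which coordinate is largest. By relabelling, it suffices to treat the piece where this is $r_m$. There write $r=\rho\,(r',1)$, with $\rho\in[\delta,1]$ and $r'\in[\delta/\rho,1]^{m-1}$. Let $F'$ be $F^\rho$ with its last edge frozen. By (2), the piece equals
$$\int_\delta^1\rho^{\sum a_e+\dim Z+m-1}\;I[F'](\delta/\rho;\rho)\,d\rho .$$
By induction, $I[F']$ has an expansion with parameters in $[0,1]_\rho\times B$. Apply Lemma 1. ∎

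## 4. Proof of A

We use the classical heat kernel expansion [BGV, Theorem 2.30; §2.7 for parameters], in the following form. There are smooth sections $\phi_i$ of $E\boxtimes E$, supported in any prescribed neighbourhood of the diagonal, such that each derivative of
$$K_t(x,x')-t^{-n/2}e^{-\operatorname{dist}(x,x')^2/4t}\sum_{i\le N}t^i\phi_i(x,x')$$
in $t,x,x'$ and the parameters is uniformly $O(t^{N-c})$ for large $N$. Here $c$ does not depend on $N$. The germ of $\phi_i$ at $(x,x)$ depends only on the germs of $H$ and the pairing at $x$.

A *chart* will mean an open set $U\subset M$, possibly disconnected, identified with an open subset of $\mathbb R^n$, together with a trivialisation of $E|_U$.

**Lemma 3.** *Let $h_t$ be a component of $K_t$ multiplied by a cutoff in $C_c^\infty(U\times U)$. For each multi-index $\beta$,*
$$\partial^\beta h_{r^2}(x,x')=r^{-n-|\beta|}\,\kappa\Big(r,x,\frac{x'-x}{r}\Big),$$
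*where $\kappa(r,x,u)$ is smooth on $[0,1]\times\mathbb R^n\times\mathbb R^n$ and all its derivatives decrease rapidly in $(x,u)$. The Taylor series of $\kappa$ at $r=0$ depends only locally in $x$ on $H$, the pairing and the cutoff.*

*Proof.* Summing $\sum t^i\phi_i$ by Borel's lemma gives
$$h_t=t^{-n/2}e^{-\operatorname{dist}^2/4t}\phi(t,x,x')+R(t,x,x').$$
Here $\phi$ and $R$ are smooth and compactly supported on $[0,1]\times U\times U$, the function $\phi$ is supported near the diagonal, and $R$ vanishes to infinite order at $t=0$.

Near the diagonal, Taylor's formula gives $\operatorname{dist}(x,x')^2=g_{x,x'}(x'-x)$ for a smooth family of positive definite quadratic forms $g_{x,x'}$. For $\beta=0$ take
$$\kappa(r,x,u)=e^{-g_{x,x+ru}(u)/4}\,\phi(r^2,x,x+ru)+r^nR(r^2,x,x+ru).$$
Each derivative of the first term is bounded by a polynomial in $u$ times a Gaussian. Each derivative of the second is bounded by a fixed polynomial in $u$ times $C_qr^q$, for every $q$. Since $r|u|$ is bounded on its support, it too decreases rapidly. Only the first term contributes to the Taylor series at $r=0$.

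Finally, $\partial_{x'}$ and $\partial_x$ act on $\kappa$ as $r^{-1}\partial_u$ and $r^{-1}(r\partial_x-\partial_u)$. ∎

**Proposition 4.** *Let $w(\varepsilon,T)$ be the weight of a connected graph with $m$ edges and $k$ legs, with $P(\varepsilon,T)$ on the edges and local functionals at the vertices. There is an integer $s$ such that, for $\alpha\in\mathcal E^{\otimes k}$,*
$$\rho^{-s}\,w(\delta^2\rho^2,\rho^2)(\alpha)\sim\sum_{j\ge-N}\sum_{p=0}^m c_{jp}(\rho)(\alpha)\,\delta^j\log^p\delta\tag{3}$$
*in the sense of (1), with parameter $\rho\in[0,1]$ and with $N$ independent of $\alpha$. The Taylor coefficients of $c_{jp}$ at $\rho=0$ are local functionals. For $k>0$ their germs depend only on the germs of the data.*

*Proof.* Let $V$ be the vertex set. The weight is an integral over $[\varepsilon,T]^m\times M^V$. Any finite subset of $M$ lies in one chart, namely a disjoint union of small balls. So the sets $U^V$ cover $M^V$.

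Take a finite partition of unity subordinate to this cover, put $t_e=r_e^2$, and apply Lemma 3 with cutoffs equal to $1$ near the relevant supports. The weight becomes a finite sum of integrals $\int_{[\delta\rho,\rho]^m}f_F(r)\,dr$, with $X=(\mathbb R^n)^V$ and
$$F=(\partial^\beta\alpha)(x_{v_1},\dots,x_{v_k})\,F_0,\qquad
F_0=\chi(x)\prod_e\kappa_e(r_e,x_{e^-},u_e).$$
Here $\chi\in C_c^\infty(U^V)$, the $i$th leg is attached at $v_i$, the edge $e$ has ends $e^\pm$, and $\ell_ex=x_{e^+}-x_{e^-}$. For a loop, $\ell_e=0$. Both $F$ and $F_0$ are admissible.

The graph is connected, so $Y$ is the diagonal copy of $\mathbb R^n$. Choose a root $v_0$ and take $Z=\{z:z_{v_0}=0\}$. Then $y$ is the position of the root, and ranges over a fixed compact cube. Regard $y$ as a parameter, and write $I_Z$ for $I$ formed with $Z$ in place of $X$. By (2),
$$\int_{[\delta\rho,\rho]^m}f_F(r)\,dr=\rho^{\sum a_e+\dim Z+m}\int I_Z[F^\rho](\delta;\rho,y)\,dy .\tag{4}$$
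Lemma 2 now gives (3), with $s$ the least of the exponents occurring in (4).

For locality, differentiate at $\rho=0$, where all the vertices sit at $y$. The chain rule gives a finite sum
$$\partial_\rho^hF^\rho\big|_{\rho=0}=\sum_{\beta'}(\partial^{\beta'}\alpha)(y,\dots,y)\;F_{\beta'}(r,z,u;y).$$
Each $F_{\beta'}$ is a sum of polynomials in $z$ times $\rho$-derivatives of $F_0^\rho$ at $0$. It is therefore admissible and independent of $\alpha$. By Lemma 2, the coefficient of $\delta^j\log^p\delta$ in $I_Z[F_{\beta'}]$ is a smooth function $b_{\beta'}(y)$, compactly supported in $U$.

Expansions may be differentiated in the parameters. Hence each Taylor coefficient of $c_{jp}$ is a finite sum of terms $\int b_{\beta'}(y)(\partial^{\beta'}\alpha)(y,\dots,y)\,dy$, and is local.

The function $b_{\beta'}(y)$ involves only the jets of $\chi$ at $(y,\dots,y)$ and of the $\kappa_e$ at $(0,y,\cdot)$. To compute near $y_0$, choose a partition of unity with one member equal to $1$ near $(y_0,\dots,y_0)$. Integrate by parts so that no vertex differentiates its last argument; the coefficients of a vertex are then determined locally by its functional. The claim about germs now follows from Lemma 3. ∎

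*Proof of A.* It suffices to treat one graph. Order the monomials in (3) by growth. Successively, each $c_{jp}$ is a pointwise limit of continuous linear maps $\mathcal E^{\otimes k}\to C^\infty([0,1])$. By Banach–Steinhaus it is continuous, and each remainder estimate is uniform in a seminorm of $\alpha$.

For $T\le1$, substitute $\rho=\sqrt T$ and $\delta=\sqrt{\varepsilon/T}$ in (3). This gives the expansion in $\varepsilon$. Its coefficient $\Phi_{jp}(T)$ is a finite linear combination of the terms
$$T^{(s-j)/2}\,(\log T)^{p'-p}\,c_{jp'}(\sqrt T),\qquad p\le p'\le m.$$
Taylor expansion of $c_{jp'}$ at $0$ gives the local small-$T$ expansion and the statement about germs.

To cover all $T$ and all $T$-derivatives, write $P(\varepsilon,T)=P(\varepsilon,1)+P(1,T)$ on each edge. The weight becomes a sum of tensor products of weights at $T=1$, contracted with copies of $P(1,T)$. That kernel is smooth in all variables and independent of $\varepsilon$.

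For an edge carrying $K_\varepsilon$, use
$$K_\varepsilon=K_T+\int_\varepsilon^T(H\otimes1)K_t\,dt .$$
The second term is an ordinary edge with $H$ in place of $D$. The first is an edge with $r_e=\rho$, which after rescaling is a frozen edge. The proof of Proposition 4 applies to both.

Finally, tempered coefficients at the vertices only multiply the weight by a tempered element of $\mathscr A$. ∎

## 5. Proofs of B and C

Order the pairs $(i,k)$ by $2i+k$, and then by $i$. We use two formal identities:
$$\Gamma(P+P',S)=\Gamma(P',\Gamma(P,S)),\qquad
\Gamma_{i,k}(P,S)=S_{i,k}+\Gamma^+_{i,k}(P,S).\tag{5}$$
The first is immediate from the definition. In the second, $\Gamma^+_{i,k}$ is the sum over graphs with at least one edge.

The term $\Gamma^+_{i,k}$ involves only components of $S$ earlier than $(i,k)$. Indeed, for its graphs,
$$2i+k-2=\sum_v(2i_v+k_v-2),$$
and all summands are positive. If there is only one vertex, then $i_v<i$.

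For fixed $P$, the map $\Gamma^+_{i,k}(P,\cdot)$ preserves limits, since tensor products of convergent sequences of distributions converge. By (5), the limit in B therefore exists for all $T$ once it exists for one. This includes $T=\infty$ when $P(1,\infty)$ is smooth, as in [C1].

*Proof of B.* Suppose that the counterterms earlier than $(i,k)$ have been constructed, have tempered coefficients, and make the earlier components converge. Let $S'$ be $S$ minus these counterterms. By A,
$$W(\varepsilon,T):=\Gamma_{i,k}(P(\varepsilon,T),S')=\sum_\nu f_\nu(\varepsilon)\Phi_\nu(T)+o(1),$$
where the sum is finite. Write
$$\sum_\nu\operatorname{Sing}(f_\nu)\,\Phi_\nu(T)=\sum_\mu g_\mu(\varepsilon)\,\Theta_\mu(T),\tag{6}$$
where the $g_\mu$ form a basis of the span of the $\operatorname{Sing}(f_\nu)$. They are tempered, because $f_\nu-\operatorname{Sing}f_\nu$ has a limit.

No nonzero element of $\mathscr A_{<0}$ has a limit. So, by (5), the expression (6) is the only possible counterterm, and subtracting it does give convergence at $T$. Again by (5),
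$$W(\varepsilon,T')-W(\varepsilon,T)=\Gamma^+_{i,k}\big(P(T,T'),\,\Gamma(P(\varepsilon,T),S')\big).$$
The right side converges, since it involves only earlier components. Hence each $\Theta_\mu(T)$ is independent of $T$.

Each $\Theta_\mu$ therefore equals the constant term of its small-$T$ expansion, which is local by A. Define $S^{CT}_{i,k}$ to be (6). The statement about germs follows from Proposition 4 and induction.

It remains to see that $S^{CT}_{0,k}=0$, that is, that tree weights converge. By Lemma 3, $e^{-r^2H}$ is locally a sum of operators $\varphi\mapsto\int\kappa(r,x,u)\varphi(x+ru)\,du$. These are equicontinuous on smooth sections. Thus the operators $\int_\varepsilon^TDe^{-tH}dt$ on $\mathcal E$ are equicontinuous and converge as $\varepsilon\to0$.

Root a tree at a leg and integrate by parts at each vertex. Its weight on $\varphi_1\otimes\dots\otimes\varphi_k$ is then obtained by composing these operators with polydifferential operators, so it converges. Such tensors span a dense subspace, so the $\Theta_\mu$ vanish. ∎

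*Proof of C.* The construction gives
$$\Gamma^R_{i,k}(T,S)=\sum_\nu\lim_{\varepsilon\to0}\big(f_\nu-\operatorname{Sing}f_\nu\big)\;\Phi_\nu(T).\tag{7}$$
By A this has a full local small-$T$ expansion, and a finite truncation serves as $\Psi(T)$. The first identity in (5) passes to the limit. So $\Gamma^R(\cdot,S)$ is a system of effective actions.

Let $S_<$ be the part of $S$ earlier than $(i,k)$. Changing $S_{i,k}$ changes $W$ by a term independent of $\varepsilon$, and so does not change $S^{CT}_{i,k}$. Therefore
$$\Gamma^R_{i,k}(T,S)=S_{i,k}+\Gamma^R_{i,k}(T,S_<).$$
Given a system $S[T]$, any preimage must thus satisfy the recursion
$$S_{i,k}=S_{i,k}[T]-\Gamma^R_{i,k}(T,S_<).\tag{8}$$
This proves injectivity.

For surjectivity, suppose a local $S_<$ has been found such that $S[T]$ and $\Gamma^R(T,S_<)$ agree before $(i,k)$. Both satisfy the flow equation, so by (5) the right side of (8) is independent of $T$. Letting $T\to0$ exhibits it as a limit of elements of a finite-dimensional space of local functionals. Such a space is closed. So (8) defines a local $S_{i,k}$, and the induction continues. ∎

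This completes the proof of the theorem.

## 6. The locality axiom with arbitrary $\Psi(T)$

The proof of Theorem C in [C1] uses that a limit of local functionals is local. This fails for limits of distributions, and so does the theorem if nothing more is assumed.

For example, let $\lambda$ be an even linear functional that is not smooth, and put
$$S[T]=\Gamma(P(1,T),\hbar\lambda)=\hbar\lambda+\tfrac12\hbar^2(\lambda\otimes\lambda)(P(1,T)).$$
This satisfies the flow equation. Constants are local, and the local functionals $\lambda\circ e^{-TH}$ tend to $\lambda$. But (8) forces $S_{1,1}=\lambda$, which is not local.

Besides finite-dimensionality, there is a second standard remedy (see [R]). A functional $\Phi$ of positive degree has *smooth first derivative* if the distribution $\Phi(\varphi_1,\dots,\varphi_{k-1},\cdot)$ is smooth for all $\varphi_i\in\mathcal E$.

**Proposition 5.** *Part C also holds if arbitrary local families $\Psi(T)$ are allowed and the $S_{i,k}[T]$, $k>0$, are required to have smooth first derivative.*

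*Proof.* In Proposition 4, take the root to be the vertex carrying the last leg. Then $\varphi_k$ enters (4) only through a factor $\partial^{\beta}\varphi_k(y)$, and the remaining factor has an expansion with coefficients smooth in $(\rho,y)$. Integrating by parts in $y$ shows that the $\Phi_\nu(T)$, and hence (7), have smooth first derivative. For $T>1$, first change the unit of time by replacing $(H,D)$ with $(TH,TD)$.

Conversely, the functional (8) now has smooth first derivative. As a limit of local functionals, it is supported on the small diagonal. We recall why this makes it local.

Localise to a chart by a partition of unity in the last argument. A compactly supported distribution with support in a linear subspace is a finite sum of transverse derivatives of distributions on that subspace [Hö, Theorem 2.3.5]. In components, our functional is therefore a finite sum
$$\sum_\beta\big\langle c_\beta,\;\partial^{\beta_1}\varphi_1\cdots\partial^{\beta_{k-1}}\varphi_{k-1}\cdot\varphi_k\big\rangle$$
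with distributions $c_\beta$. Take $\varphi_i=x^{\beta_i}$ near the support, for $i<k$. Then $\beta!\,c_\beta$ is smooth modulo polynomial multiples of the $c_{\beta'}$ with $|\beta'|<|\beta|$. By induction every $c_\beta$ is smooth. ∎

The first paragraph of this proof also shows that the small-$T$ expansion of (7) holds in the $C^\infty$ topology on first derivatives. So Part C is true as well if the limit in [C1] is read in that topology.
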